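# The Cox–Voinov law at every capillary number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gnann and Wisse proved that the constant $B$ in the Cox–Voinov law for thin-film travelling waves is a $C^1$ function of the microscopic contact angle $k$. We show that it is real-analytic and that $\ln B-k^3-\ln k-1$ is a Stieltjes function of $k^3$. It follows that the capillary-number expansion holds to all orders, diverges, and nevertheless determines $B$ at every speed by Borel or Padé summation. We also find the leading far-field remainder, uniformly in $k$, and the sharp rate of the complete-wetting limit $k\downarrow0$.

## 1. Known and new results

Let $0<n<3$. Consider travelling waves of
$$h_t+\big((h^3+\lambda^{3-n}h^n)h_{xxx}\big)_x=0$$
that advance with speed $V>0$, have microscopic contact angle $\theta_e$, and have vanishing curvature at infinity. Put $H=h/\lambda$, $\psi=(3V)^{-2/3}h_x^2$ and $k=(3V)^{-1/3}\theta_e$. Then (see [GW])
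$$\psi''+\tfrac23(H^2+H^{n-1})^{-1}\psi^{-1/2}=0\quad(H>0),\qquad \psi|_{H=0}=k^2,\qquad \psi'|_{H=\infty}=0.\tag{1}$$
The quantity $k^{-3}$ is a rescaled capillary number. Throughout,
$$a=3-n,\qquad b=\min(1,a),\qquad z=k^2,\qquad \kappa=k^3 .$$
Let $\psi_{\rm CV}$ be the unique solution of $\psi''+\frac23H^{-2}\psi^{-1/2}=0$ with $\psi^{3/2}=\ln H-\frac13\ln\ln H+o(1)$ as $H\to\infty$ [GGO].

### Previous results

* Problem (1) has a unique positive solution for $k>0$. This is due to Chiricotto and Giacomelli [CG] for $n=2$; see [GW, Theorem A.1] for all $n$.
* Gnann and Wisse [GW, Theorem 2.1] proved that
$$\psi(H)=\psi_{\rm CV}(BH)(1+R_\infty),\qquad R_\infty=O(H^{-a}/\ln H),$$
with $B$ and $R_\infty$ of class $C^1$ in $k>0$. They conjectured smoothness. They also gave convergent expansions at $H=0$, which we do not revisit.
* Giacomelli, Gnann and Otto [GGO] had treated $k=0$ for $\frac32<n<\frac73$.
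* Building on Hocking [H], Eggers [E] expanded $\ln B$ formally for large $k$ and computed the $k^{-3}$ term for $n=1,2$. He asked for the dependence on the capillary number beyond the perturbative range.

To my knowledge, [GW] is still the strongest rigorous result on $B(k)$. The recent paper [DG] establishes a Cox–Voinov law for a different model, with a singular potential in place of slip.

### New results

**Theorem 1 (analyticity and sharp remainder).**

(a) The constant $B$, and $\psi(H)$ for each $H$, are real-analytic in $(k,n)\in(0,\infty)\times(0,3)$. As functions of $\kappa$, both $\ln B$ and $\psi(H)^{3/2}$ extend holomorphically to $\mathbb C\setminus(-\infty,0]$, with nonnegative imaginary part in the upper half-plane.

(b) There are $H_0$ and $C$, depending only on $n$, such that for all $k>0$ and $H\ge H_0$,
$$\psi(H)^{3/2}=\psi_{\rm CV}(BH)^{3/2}+\frac{H^{-a}}{a(a+1)}\Big(1+\frac{E}{\ln H}\Big),\qquad |E|\le C.\tag{2}$$
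In particular $R_\infty\sim\frac{2}{3a(a+1)}H^{-a}/\ln H$. Locally in $(k,n)$ and for all large $H$, the functions $E$ and $R_\infty$ are real-analytic in $(k,n)$, and each $(k,n)$-derivative of $E$ is bounded uniformly in $H$.

**Theorem 2 (Stieltjes representation).** There is a real-analytic function $\mu:(0,\infty)\to(0,1]$, depending on $n$, such that for every $k>0$
$$\boxed{\ \ln B=k^3+\ln k+1+F(k^3),\qquad F(\kappa)=\frac13\int_0^\infty\frac{\mu(t)}{\kappa+t}\,dt.\ }\tag{3}$$
It satisfies
$$\ln\mu(t)=-bt+O(\ln t)\qquad(t\to\infty).\tag{4}$$
Writing $m_j=\frac13\int_0^\infty t^j\mu(t)\,dt$, we have
$$m_0=\frac13\sum_{j\ge0}\frac1{(1+ja)^2}-\frac1{18}.\tag{5}$$

Formula (5) gives $9m_0=(\pi^2-1)/2$ for $n=2$ and $9m_0=(3\pi^2-4)/8$ for $n=1$. These are exactly the two values found formally in [E].

**Corollary 3.**

(a) For all $\kappa>0$ and $N\ge0$,
$$0<(-1)^N\Big(F(\kappa)-\sum_{j<N}(-1)^jm_j\kappa^{-j-1}\Big)<m_N\kappa^{-N-1}.$$

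(b) We have $m_j=j!\,b^{-j}j^{O(1)}$, so the series diverges for every $\kappa$. For every $\kappa>0$ it is Borel summable to $F(\kappa)$.

(c) For every $\varepsilon=1/\kappa>0$, the Padé approximants $[N-1/N]$ and $[N/N]$ of $\sum m_j(-\varepsilon)^j$ converge to $\kappa F(\kappa)$, from below and from above respectively.

(d) The function $\ln B-\kappa$ is strictly increasing and strictly concave in $\kappa$, and
$$k<Be^{-1-k^3}<(k^3+3m_0)^{1/3}.$$

In physical variables, the Cox–Voinov law of [GW] becomes $h_x^3=\theta_e^3+3V\ln(x/L)+o(1)$, with $L=\frac{\lambda}{e\theta_e}\exp(-F(\theta_e^3/3V))$. Thus $L$ decreases strictly with the speed, and at every speed
$$\frac{\lambda}{e(\theta_e^3+9m_0V)^{1/3}}<L<\frac{\lambda}{e\theta_e}.$$

**Theorem 4 (complete-wetting limit).** For every $n\in(0,3)$, problem (1) with $k=0$ has a unique solution that is positive for $H>0$. It satisfies (2) with $B(0)=\lim_{k\downarrow0}B(k)>0$. There is $C_n\in(0,\infty)$ such that, as $k\downarrow0$,
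$$B(k)-B(0)\sim C_n\begin{cases}k^2,&0<n<\frac32,\\ k^2|\ln k|^{-1/3},&n=\frac32,\\ k^{p},&\frac32<n<3,\end{cases}\qquad p=2+\frac{\sqrt{9+12a-8a^2}-3}{2a}.$$

In the last case $2<p<3$. For Navier slip ($n=2$), $p=(1+\sqrt{13})/2$.

**Method.** We solve (1) for complex $k$, up to and including $\kappa<0$. An exact identity then gives the sign and size of the jump of $\ln B$ across the negative axis. The identity is built on the Airy solution of the no-slip equation found by Duffy and Wilson [DW]. The route from a half-plane property to a Stieltjes series follows the treatment of the anharmonic oscillator in [LMSW]. The variables $u,s$ below come from [GGO], and a Green representation like (6) is used in [DG].

## 2. Preliminaries

Put $s=\ln H\in[-\infty,\infty)$. From now on, arguments of functions refer to $s$ unless stated otherwise. A dot denotes $d/ds$ and a prime denotes $d/dH$. Positive constants $c,C$ may depend on $a$, locally uniformly. Set
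$$\sigma=(1+e^{-as})^{-1},\qquad w=H^{-2}\sigma=(H^2+H^{n-1})^{-1},\qquad \ell=1+\max(s,0),$$
$$Kf(s)=\int_0^\infty e^{-\tau}f(s+\tau)\,d\tau,\qquad Gf(s)=\frac23\int_{-\infty}^sK[\sigma f].$$
In the variable $H$, we have $Gf=\frac23\int_0^\infty\min(H,\xi)w(\xi)f(\xi)\,d\xi$. If $f\geq0$, then $Gf$ is nondecreasing and concave in $H$. Problem (1) becomes
$$\psi=z+G[\psi^{-1/2}].\tag{6}$$

We allow $\psi$ to take values in $\mathbb C\setminus(-\infty,0]$ and use principal powers. Put
$$\theta=\psi^{1/2},\qquad u=\psi^{3/2},\qquad \ln u=\tfrac32\ln\psi,\qquad v=\dot u,\qquad \chi=\psi-\dot\psi .$$
Differentiating (6) gives
$$\dot\psi=\frac23K\Big[\frac\sigma\theta\Big],\qquad \dot\chi=\frac{2\sigma}{3\theta},\qquad \dot v=v-\sigma+\frac{v^2}{3u}.\tag{7}$$

Let $X$ be the Banach space of continuous complex functions on $[-\infty,\infty)$ with finite norm $\sup\ell^{-2/3}|f|$.

**Lemma 5 (maximum principle).** Let $y$ be real, continuous for $H\ge0$ and $C^2$ for $H>0$. Suppose that $y\geq0$ at $H=0$, that $y'\to0$ at infinity, and that $y''\le0$ wherever $y<0$. Then $y\ge0$.

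*Proof.* Otherwise $y<0$ and $y'<0$ at some point. From that point on $y'$ is nonincreasing, which contradicts $y'\to0$. ∎

**Lemma 6.** Let $W$ be bounded and continuous, and let $\eta\in X$ satisfy $\eta=G[W\eta]$. Then $\eta'$ has a finite limit at $H=0$. If moreover $W<0$ on $\mathbb R$, or $\operatorname{Im}W>0$ on $\mathbb R$, then $\eta=0$.

*Proof.* The function $\eta$ vanishes at $H=0$, we have $\eta'=\frac23\int_H^\infty wW\eta$, and $w\le H^{a-2}$. If $\eta=O(H^\delta)$ near $H=0$, where $\delta\ge0$ and $\delta+a\le1$, these facts give $\eta=O(H^{\delta+a/2})$. Starting from $\delta=0$, we reach $\delta+a>1$ in finitely many steps. Then $wW\eta$ is integrable, which proves the first claim.

Now $\eta'\bar\eta\to0$ at both ends, so $\int|\eta'|^2dH=\frac23\int wW|\eta|^2dH$. Taking the real or imaginary part proves the second claim. ∎

## 3. Complex contact angles

Let $\omega=e^{2\pi i/3}$ and $\Sigma=\{z\ne0:0\le\arg z\le2\pi/3\}$. The map $z\mapsto\kappa=z^{3/2}$ takes $\Sigma$ onto the closed upper half-plane without $0$.

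For $z\in\Sigma$, call a continuous solution of (6) *admissible* if it takes values in $\Sigma$ and $\inf|\psi|>0$. For such a solution write
$$\alpha=\arg\psi,\qquad y=\operatorname{Im}\psi\ge0,\qquad q=\operatorname{Im}(\omega\bar\psi)=|\psi|\sin(\tfrac{2\pi}3-\alpha)\ge0 .$$
By (6),
$$y=\operatorname{Im}z-G\big[|\psi|^{-1/2}\sin\tfrac\alpha2\big],\qquad q=\operatorname{Im}(\omega\bar z)+G\big[|\psi|^{-1/2}\sin(\tfrac\pi3-\tfrac\alpha2)\big].\tag{8}$$
So $y$ is nonincreasing, while $q$ is nondecreasing and concave in $H$. Together with (7), this gives
$$0\le\dot q\le q,\qquad \chi\in\overline\Sigma,\qquad -\tfrac\pi3\le\arg\dot\psi\le0.\tag{9}$$
For every solution with $|\alpha|<\pi$, admissible or not, we also have
$$y''=\frac{w}{3|u|\cos(\alpha/2)}\,y.\tag{10}$$

**Lemma 7.** Admissible solutions satisfy the following, with constants independent of $z\in\Sigma$.

(i) On $\mathbb R$, $|u|\ge c\sigma$ and $|\dot\psi|\le CK[\sigma^{2/3}]$. In particular $|\psi-z|\le C\ell$.

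(ii) For $s\ge0$, we have $c\le|v|\le C$ and
$$\int_0^s|u|^{-1}+|u(s)-\kappa-s|\le C\ln(2+|\kappa|+s).$$

(iii) If $z>0$, then $\psi>0$. Otherwise $0<\alpha<2\pi/3$ on $\mathbb R$.

*Proof.* (i) The function $(y+q)/H$ is nonincreasing, and $y+q=\sqrt3|\psi|\cos(\alpha-\pi/3)$. Hence $|\psi(s+\tau)|\le2e^\tau|\psi(s)|$ for $\tau\ge0$. Since $\operatorname{Re}\theta^{-1}\ge\frac12|\theta|^{-1}$ and $\sigma$ increases, (7) gives
$$\operatorname{Re}\dot\psi\ge c\,\sigma|\psi|^{-1/2}.\tag{11}$$
Integrating over $[s,s+1]$ yields $(2e+1)|\psi(s)|\ge c\sigma(s)|\psi(s)|^{-1/2}$. This is the first bound. The second follows from (7), and the third by integration.

(ii) For $s\ge0$ we have $|\psi|\ge c$ and $|\dot\psi|\le C$. Therefore $|\psi(s)|\le C(1+\tau)|\psi(s+\tau)|$, and (7) gives $|\dot\psi|\le C|\psi|^{-1/2}$. With (11), this proves $c\le|v|\le C$. By (11) and (i),
$$\int_0^s\frac1{|u|}\le C\int_0^s\frac{\operatorname{Re}\dot\psi}{1+|\operatorname{Re}\psi|}\le C\ln(2+|\kappa|+s).$$
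Integrating the last equation of (7) gives the same bound for $|u(s)-u(0)-s|$.

It remains to show that $u(0)-\kappa=O(1)$. For bounded $z$ this follows from (i). For large $|z|$, (i) gives $|\psi|\ge c$ everywhere, and hence $|z|\le C\ell|\psi|$. Then (6) gives $|\psi(0)-z|\le C|z|^{-1/2}$, as required.

(iii) If $z>0$, then $y\equiv0$ because $y$ is nonnegative and nonincreasing. Conversely, if $y$ vanishes at a point, it vanishes from there on, and (10) gives $y\equiv0$. Finally, $\alpha\to0$ as $s\to\infty$ by (ii), so (8) gives $q>0$ on $\mathbb R$. ∎

Let $\mathcal U\subset X$ be the open set of those $\psi$ for which $\ell^{-2/3}\psi$ takes values in a compact subset of $\mathbb C\setminus(-\infty,0]$. By Lemma 7(ii), admissible solutions lie in $\mathcal U$.

**Proposition 8.** For each $(z,a)\in\Sigma\times(0,3)$ there is exactly one admissible solution. Near each such point, $(z,a)\mapsto\psi$ is the restriction of a holomorphic $\mathcal U$-valued family of solutions of (6), defined on a neighbourhood in $\mathbb C^2$.

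*Proof. Uniqueness.* The difference of two admissible solutions satisfies $\eta=G[W\eta]$, where
$$W=-\tfrac12\int_0^1(\tau\psi_1+(1-\tau)\psi_2)^{-3/2}\,d\tau .$$
This is bounded, since the convex combinations have modulus at least $\frac12\min(|\psi_1|,|\psi_2|)$. By Lemma 7(iii), either $W<0$ or $\operatorname{Im}W>0$. Lemma 6 gives $\eta=0$.

*Local continuation.* Locally uniformly in $\operatorname{Re}a>0$, we have $|\sigma|\le C\min(1,e^{\varepsilon s})$ for some $\varepsilon>0$. Hence $G$ maps functions of size $O(\ell^{-1/3})$ boundedly into $X$, and
$$(\psi,z,a)\mapsto\psi-z-G[\psi^{-1/2}]$$
is holomorphic on $\mathcal U\times\mathbb C\times\{\operatorname{Re}a>0\}$. At an admissible solution, its $\psi$-derivative is $\mathcal L=I+\frac12G[u^{-1}\,\cdot\,]$. This is injective by Lemmas 6 and 7(iii).

Let $\psi_*$ be the positive solution with $z=1$, which exists by [CG, GW]. It is increasing, hence admissible. Since $G[\psi_*^{-1/2}]\le\psi_*$, the operator $\frac12G[u_*^{-1}\,\cdot\,]$ has norm at most $\frac12$ for the equivalent norm $\sup|f|/\psi_*$. So the corresponding operator $\mathcal L_*$ is invertible.

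By Lemma 7(ii), $u^{-1}-u_*^{-1}=o(1/\ell)$ as $s\to\infty$. Thus $\mathcal L-\mathcal L_*$ is a norm limit of operators $G[W\,\cdot\,]$ with $W$ bounded and vanishing for large $s$. These are compact by the Arzelà–Ascoli theorem. Therefore $\mathcal L$ is Fredholm of index zero, hence invertible. The holomorphic implicit function theorem now applies at every admissible solution.

*Closedness.* Suppose $(z_j,a_j)\to(z,a)\in\Sigma\times(0,3)$, with admissible solutions $\psi_j$. By Lemma 7, they are equicontinuous on every interval $[-\infty,s_0]$, and $\ell^{-2/3}\psi_j\to1$ as $s\to\infty$, uniformly in $j$. A subsequence therefore converges in $X$. The limit has no zero, by Lemma 7(i) and $z\ne0$, so it is an admissible solution. By uniqueness, admissible solutions depend continuously on $(z,a)$ in $X$.

*Openness.* Fix $a$. If $\arg z<2\pi/3$, an admissible solution has $\sup\alpha<2\pi/3$ by Lemma 7. Nearby solutions inherit this inequality. Those with $\operatorname{Im}z\ge0$ also have $y\ge0$, by (10) and Lemma 5. They are therefore admissible.

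Starting from $z=1$, connectedness gives existence for $0\le\arg z<2\pi/3$, and closedness gives it on all of $\Sigma$. By continuity, the admissible solutions coincide locally with the holomorphic families from the implicit function theorem. ∎

## 4. Proof of Theorem 1

We use the following facts about the Airy function [DLMF, §§9.7, 9.9]. All zeros of $\operatorname{Ai}$ and $\operatorname{Ai}'$ are negative real numbers. Uniformly in closed subsectors of $|\arg\xi|<\pi$, as $\xi\to\infty$,
$$\operatorname{Ai}(\xi)=\frac{e^{-\frac23\xi^{3/2}}}{2\sqrt\pi\,\xi^{1/4}}\big(1+O(\xi^{-3/2})\big),\qquad \frac{\operatorname{Ai}'(\xi)}{\operatorname{Ai}(\xi)}=-\xi^{1/2}-\frac1{4\xi}+O(\xi^{-5/2}).\tag{12}$$
Put $c_0=(3/4)^{2/3}$.

**The no-slip profile.** Following [DW], set
$$s=-2\ln\operatorname{Ai}(c_0\chi)+\text{const},\qquad \theta=-\tfrac43\,\partial_\chi\ln\operatorname{Ai}(c_0\chi).$$
Then $ds/d\chi=\frac32\theta$ and $d\theta/d\chi=\frac34(\theta^2-\chi)$. So $\psi=\theta^2$ solves the differential equation with $\sigma\equiv1$. Let $Y=\chi^{3/2}$. For a suitable real constant, (12) gives
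$$s=Y+\tfrac13\ln Y+1+O(1/Y),\qquad \theta^3=Y+1+O(1/Y)\qquad(|\arg Y|\le3\pi/4).$$
For large $\operatorname{Re}s$, Rouché's theorem shows that the first equation has exactly one solution with $|Y-s|<|s|/2$. Hence $u_{\rm CV}=\psi_{\rm CV}^{3/2}$ extends holomorphically in $s$ to a right half-plane, with bounded derivative, and
$$u_{\rm CV}(s)=s-\tfrac13\ln s+o(1)\qquad(|s|\to\infty).$$

**The constant $B$.** We treat two families of solutions at once:

* (A) the holomorphic family on a small complex neighbourhood of a point of $\Sigma\times(0,3)$;
* (B) all solutions with $z>0$, for a fixed $a$.

In both families, $|u|\ge c\ell$ and $|v|\le C$ for $s\ge0$. For (A) this follows from $|\psi|\asymp\ell^{2/3}$ and (7). For (B) it follows from Lemma 7, since $v>0$. The $O$-estimates below are uniform in each family.

Since $v$ is bounded, (7) gives
$$v=K\Big[\sigma-\frac{v^2}{3u}\Big].\tag{13}$$
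For $s\geq0$ this first yields $v=1+O(\ell^{-1})$. Since $\frac d{ds}u^{-1}=O(\ell^{-2})$, it then yields
$$v=1-\frac1{3u}+O(\ell^{-2}).\tag{14}$$
Thus $u+\frac13\ln u-s$ has derivative $O(\ell^{-2})$, and there is a number $\Lambda$ with
$$u+\tfrac13\ln u-s=\Lambda+O(1/\ell)\qquad(s\ge0).\tag{15}$$
In particular $u=s-\frac13\ln s+\Lambda+o(1)$ for each solution, so $\Lambda=\ln B$ when $z>0$. Taking $s=0$ in (15) shows that $\operatorname{Re}\Lambda\ge-C$.

By the uniform convergence in (15), $\Lambda$ is holomorphic in family (A). For $z\in\Sigma$ we have $\operatorname{Im}u\ge0$, and so $\operatorname{Im}\Lambda=\lim\operatorname{Im}u\ge0$. Schwarz reflection in $\kappa$ completes the proof of (a).

**The remainder.** Let $\tilde u(s)=u_{\rm CV}(s+\Lambda)$ and $\tilde v=\dot{\tilde u}$. For $s\geq s_0$, with $s_0$ uniform, we have $|\tilde u|\ge cs$ and $|\tilde v|\le C$. So $\tilde v$ satisfies (13) with $\sigma\equiv1$, and also (14).

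The difference $D=u-\tilde u$ tends to $0$. By (14), $\Delta(s)=\int_s^\infty|\dot D|$ is finite. Subtracting the two versions of (13) gives
$$\dot D=K[\sigma-1+g],\qquad g=\frac{\tilde v^2}{3\tilde u}-\frac{v^2}{3u},\qquad |g|\le C\Big(\frac{|\dot D|}s+\frac\Delta{s^2}\Big).$$
We have $\int_s^\infty K|g|\le\int_s^\infty|g|\le C\Delta(s)/s$. Therefore $\Delta\le C|e^{-as}|+C\Delta/s$. After increasing $s_0$, we obtain $\Delta\le C|e^{-as}|$. Consequently
$$D=\int_s^\infty K[1-\sigma]+O(\Delta/s)=\frac{e^{-as}}{a(a+1)}\big(1+O(1/s)\big).$$
In family (B) this is (2). In family (A), the function $E$ is holomorphic and bounded uniformly in $s\ge s_0$, so Cauchy's estimates bound all its parameter derivatives. Finally, $R_\infty=(u/\tilde u)^{2/3}-1$. ∎

## 5. Proofs of Theorem 2 and Corollary 3

Fix $a$, regard $\Lambda$ as a function of $\kappa$, and define $F=\Lambda-\kappa-\frac13\ln\kappa-1$.

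### Step 1. Large positive $\kappa$

Let $\kappa>0$, and put $S=\int_{-\infty}^s\sigma=a^{-1}\ln(1+e^{as})$. By (7),
$$\frac d{ds}\Big(u-v+\frac13\ln u-S\Big)=\frac{v(1-v)}{3u}.$$
The expression in brackets tends to $\kappa+\frac13\ln\kappa$ at $-\infty$ and to $\Lambda-1$ at $+\infty$. Hence
$$F=\frac13\int_{\mathbb R}\frac{v(1-v)}u\,ds .$$
Put $v_\infty=K\sigma$. By (13), $0<v<v_\infty<1$ and $v_\infty-v=K[v^2/(3u)]\le1/(3\kappa)$. Split $1-v=(1-v_\infty)+(v_\infty-v)$, and substitute $\xi=u/\kappa$ in the second part:
$$\kappa F=\frac13\int_{\mathbb R}\frac\kappa u\,v(1-v_\infty)\,ds+\frac19\int_1^\infty uK[v^2/u]\,\frac{d\xi}{\xi^2}.$$
Since $u$ increases, $0\le uK[v^2/u]\le1$. For fixed $\xi>1$, this quantity tends to $1$ as $\kappa\to\infty$, because then $s\to\infty$ and $u(s)\le u(s+\tau)\le u(s)+\tau$. Dominated convergence gives
$$\kappa F\to\frac13\int v_\infty(1-v_\infty)\,ds+\frac19 .$$

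To evaluate the integral, use $\dot v_\infty=v_\infty-\sigma$ and
$$\sigma(s+\tau)(1-\sigma(s))=\frac{\sigma(s+\tau)-\sigma(s)}{1-e^{-a\tau}}.$$
These give
$$\int v_\infty(1-v_\infty)=\int v_\infty(1-\sigma)-\frac12=\int_0^\infty\frac{\tau e^{-\tau}}{1-e^{-a\tau}}\,d\tau-\frac12 .$$
Therefore
$$\lim_{\kappa\to\infty}\kappa F(\kappa)=\frac13\sum_{j\ge0}(1+ja)^{-2}-\frac1{18}.\tag{16}$$

### Step 2. An Airy quotient

For $\chi\in\overline\Sigma$ put
$$f(\chi)=\operatorname{Ai}(c_0\bar\omega\chi),\qquad M=\tfrac43\,f_\chi/f .$$
Neither $f$ nor $M$ vanishes on $\overline\Sigma$, and
$$f_{\chi\chi}=\tfrac9{16}\chi f,\qquad M_\chi=\tfrac34(\chi-M^2).$$
On the ray $\omega[0,\infty)$ we have $f>0$ and $\arg M=\pi/3$. Choose $\ln f$ real there. By (12), as $\chi\to\infty$ in $\overline\Sigma$,
$$M=\chi^{1/2}+O(1/\chi),\qquad 2\ln f=\chi^{3/2}-\tfrac12\ln\chi+\tfrac{i\pi}3+\text{real constant}+o(1).\tag{17}$$
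In particular $M_\chi/M$ is bounded on $\overline\Sigma$. We claim that
$$0\le\arg M\le\pi/3\quad\text{on }\overline\Sigma.\tag{18}$$

Let $\chi$ be an interior point, and let $|d|=1$ with $\pi/3<\arg d<\pi$. The function $g(\tau)=f(\chi+\tau d)$ decays rapidly. Integration by parts gives
$$-\tfrac34\,d\,M(\chi)|f(\chi)|^2=\int_0^\infty\Big(|g_\tau|^2+\tfrac9{16}(d^2\chi+d^3\tau)|g|^2\Big)d\tau .$$
Taking $d=\omega$ gives $\operatorname{Im}(e^{-i\pi/3}M)\le0$. Taking $d=-e^{-i\varepsilon}$ with small $\varepsilon>0$ gives $\operatorname{Im}(e^{-i\varepsilon}M)\ge0$. Letting $\varepsilon\downarrow0$ proves (18) in the interior, and continuity gives it on the boundary.

### Step 3. The jump across the cut

For $t>0$, take the admissible solution with $z=\omega t^{2/3}$, that is, $\kappa=-t+i0$. Define
$$\mu(t)=1-\frac3\pi\operatorname{Im}\Lambda(-t+i0).$$
By Section 4, $\mu$ is real-analytic and $\mu\le1$.

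By (9) and (18), the function
$$J=2\ln f(\chi)+2\ln\big(\theta+M(\chi)\big)-S$$
is well defined along the solution. Using $\dot\chi=2\sigma/(3\theta)$ and $\theta^2-\chi=2\theta\dot\theta$, we compute
$$\dot J=\frac{\sigma M}\theta+\frac{2\dot\theta+\sigma(\chi-M^2)/\theta}{\theta+M}-\sigma=(1-\sigma)T,\qquad T:=\frac{\dot\psi}{\theta(\theta+M)}.$$
At $s=-\infty$ we have $\operatorname{Im}J=2\pi/3$. As $s\to+\infty$ we have $\chi^{3/2}=u-1+o(1)$, so (17) gives $\operatorname{Im}J\to\operatorname{Im}\Lambda+\pi/3$.

Introduce the angles
$$\beta_1=\tfrac\pi3+\arg\dot\psi,\qquad \beta_2=\tfrac\pi3-\arg\theta,\qquad \beta_3=\tfrac\pi3-\arg(\theta+M),$$
and their sum $\beta$. Then $\arg T=\beta-\pi$, and integrating $\operatorname{Im}\dot J$ gives
$$\mu(t)=\frac3\pi\int_{\mathbb R}(1-\sigma)\,|T|\sin\beta\,ds.\tag{19}$$
Each $\beta_i$ lies in $[0,\pi/3]$, by (9) and (18). By Lemma 7(iii), $0<\beta_2<\pi/3$. Hence $0<\beta<\pi$, and so $\mu(t)>0$.

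### Step 4. Proof of (4)

Let $t$ be large. By Lemma 7, $|\psi|\ge c$ and $|\dot\psi|\le C$ on $\mathbb R$. The same lemma lets us choose $s_\pm=t\pm C_1\ln t$, with $C_1$ independent of $t$, such that
$$\operatorname{Re}u\le-\ln t\quad\text{on }(-\infty,s_-],\qquad \operatorname{Re}u(s_+)\ge1 .$$
In particular $c\le q(s_+)\le Ct$. We first show that
$$t^{-C}e^{s-t}\le q(s)\le t^Ce^{s-t}\qquad(s\le s_+).\tag{20}$$

Since $q=|\psi|\sin2\beta_2$, equation (8) reads $q=G[q/(2|u|\cos\beta_2)]$. By Lemma 6 and concavity, $q'$ has a finite positive limit at $H=0$. So the function $\zeta=1-\dot q/q\in[0,1]$ tends to $0$ at $-\infty$. It solves
$$\dot\zeta=Q-\zeta+\zeta^2,\qquad Q=\frac\sigma{3|u|\cos\beta_2}\le\frac{2\sigma}{3|u|}.$$
On $(-\infty,s_-]$ we have $Q<\frac14$, so $\zeta$ cannot reach $\frac12$. Hence $\dot\zeta\le Q-\zeta/2$ there, and Lemma 7(ii) gives
$$\int_{-\infty}^{s_+}\zeta\le2\int_{-\infty}^{s_-}Q+(s_+-s_-)\le C\ln t .$$
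Since $\frac d{ds}\ln(e^{-s}q)=-\zeta$, this proves (20).

*Upper bound.* We have $|T|\le|\dot\psi|/|\psi|\le C|\dot\psi|\le C$. The three angles are controlled by $q$ as follows.

* By (9), $|\dot\psi|\sin\beta_1=\dot q\le q$.
* Since $\sin2\beta_2=q/|\psi|$, we have $\beta_2\le Cq$.
* The distance from $\chi$ to the ray $\omega[0,\infty)$ is at most $\frac2{\sqrt3}(q-\dot q)$. Since $M_\chi/M$ is bounded, $\frac\pi3-\arg M\le Cq$. Hence $\beta_3\le\max(\beta_2,\frac\pi3-\arg M)\le Cq$.

Thus $|T|\sin\beta\le C\min(1,q)$. By (19) and (20),
$$\mu(t)\le t^C\int_{-\infty}^t(1-\sigma)e^{s-t}\,ds+C\int_t^\infty e^{-as}\,ds\le t^{C'}e^{-bt}.$$

*Lower bound.* On $[0,s_-]$, Lemma 7 and (17) give $|T|\ge t^{-C}$. There $\operatorname{Re}u<0$, so $\beta_2<\pi/6$ and $\beta_2\le\beta\le5\pi/6$. Hence $\sin\beta\ge\sin\beta_2\ge q/(2|\psi|)$. By (19) and (20),
$$\mu(t)\ge t^{-C}\int_0^{s_-}e^{-as}e^{s-t}\,ds\ge t^{-C'}e^{-bt}.$$
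This proves (4).

### Step 5. The representation

By Theorem 1(a) and Nevanlinna's representation theorem [D, Ch. II],
$$\Lambda(\kappa)=\alpha_0+\alpha_1\kappa+\int_{[0,\infty)}\Big(\frac t{1+t^2}-\frac1{\kappa+t}\Big)\,d\rho(t),$$
with real $\alpha_0,\alpha_1$ and a positive measure $\rho$ satisfying $\int(1+t^2)^{-1}d\rho<\infty$. There is no atom at $0$, because $\Lambda\ge-C$ on $(0,\infty)$. Since $\Lambda$ extends continuously to the negative axis from above, Stieltjes inversion gives $d\rho=\frac13(1-\mu)\,dt$.

The measure representing $\frac13\ln\kappa$ is $\frac13dt$. Hence $F-\frac13\int\mu(t)(\kappa+t)^{-1}dt$ is affine in $\kappa$. By (4) and (16) it tends to $0$ at $+\infty$, so it vanishes. This proves (3), and (16) becomes (5). ∎

### Proof of Corollary 3

(a) Insert into (3) the identity
$$\frac1{\kappa+t}=\sum_{j<N}\frac{(-t)^j}{\kappa^{j+1}}+\frac{(-t)^N}{\kappa^N(\kappa+t)}.$$

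(b) The growth of $m_j$ follows from (4) and $0<\mu\le1$. Near $\xi=0$, the Borel transform is
$$\widehat F(\xi)=\sum_j\frac{m_j(-\xi)^j}{j!}=\frac13\int_0^\infty e^{-t\xi}\mu(t)\,dt .$$
The integral is holomorphic for $\operatorname{Re}\xi>-b$ and bounded for $\xi\ge0$. By Fubini's theorem, $\int_0^\infty e^{-\kappa\xi}\widehat F(\xi)\,d\xi=F(\kappa)$.

(c) The stated convergence holds for the moments of any positive measure on $[0,\infty)$ with infinite support that satisfies Carleman's condition $\sum m_j^{-1/(2j)}=\infty$ [BG, Ch. 5]. That condition follows from (b).

(d) We have
$$\partial_\kappa\Lambda-1=\frac13\int_0^\infty\frac{1-\mu(t)}{(\kappa+t)^2}\,dt,$$
which is positive and strictly decreasing. Since $0<\mu\le1$, $\int\mu=3m_0$, and $(\kappa+t)^{-1}$ decreases in $t$,
$$0<3F<\int_0^{3m_0}\frac{dt}{\kappa+t}=\ln\Big(1+\frac{3m_0}\kappa\Big).\qquad∎$$

## 6. Proof of Theorem 4

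Now $z>0$, and a subscript indicates the value of $z$.

**The limit profile.** The derivative $\eta=\partial_z\psi$ solves $\eta=1-\frac12G[\eta/u]$, so $\eta''=w\eta/(3u)$. By Lemma 5, $\eta\ge0$. Hence $\eta$ is nonincreasing, and it is positive by uniqueness for linear ODEs. Thus $0<\eta\le1$. As $z\downarrow0$, the solutions $\psi_z$ therefore decrease to a limit $\psi_0$, with
$$\psi_0\le\psi_z\le\psi_0+z.\tag{21}$$
By Lemma 7(i), $\psi_0$ is positive for $H>0$, and dominated convergence shows that it solves (6) with $z=0$. Lemma 5 gives uniqueness. The uniform estimates (15) and (2) show that $\Lambda$ has a finite limit and that (2) holds at $k=0$.

**Reduction to a Riccati equation.** Put
$$P=\frac\sigma{3u},\qquad r=-\frac{\dot\eta}\eta .$$
Then $P_z\uparrow P_0\le C$ as $z\downarrow0$. From $-\dot\eta=K[P\eta]$ and the monotonicity of $\eta$ we get
$$0\le r\le KP,\qquad \dot r=r+r^2-P.\tag{22}$$
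Let $r,\tilde r$ be bounded nonnegative solutions of this differential equation, with coefficients $P,\tilde P$. Their difference solves a linear equation with coefficient $1+r+\tilde r\ge1$. Integrating from $+\infty$ gives
$$|r-\tilde r|\le K|P-\tilde P|.\tag{23}$$
In particular, $r_z$ converges pointwise as $z\downarrow0$.

Since (15) is uniform on complex neighbourhoods, we may differentiate it:
$$\partial_z\Lambda=\tfrac32\lim_{s\to\infty}\theta\eta=\tfrac32\,\theta(0)\exp\Big(\int_0^\infty\Big(\frac v{3u}-r\Big)\Big)\,e^{-I(z)},\qquad I(z):=\int_{-\infty}^0r_z .$$
For $s\geq0$ we have $r=K[P-r^2]=\frac1{3u}+O(\ell^{-2})$. By (14), the integrand $v/(3u)-r$ is then $O(\ell^{-2})$, uniformly in $z$. Dominated convergence gives a constant $C_*\in(0,\infty)$ with
$$\partial_z\Lambda\sim C_*e^{-I(z)}\qquad(z\downarrow0).\tag{24}$$
It remains to find $I(z)$ up to a convergent term.

**Case $a>3/2$.** By concavity, $\psi_0\ge cH$ for $H\le1$. So $P_0\le Ce^{(a-3/2)s}$ for $s\le0$, and $KP_0$ is integrable on $(-\infty,0)$. By (22) and dominated convergence, $I(z)$ has a finite limit.

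**Case $a=3/2$.** The function $\phi=\psi_0/H$ is nonincreasing, and $\sigma/\theta_0=e^s(1-\sigma)\phi^{-1/2}$. Since $\chi_0(-\infty)=0$, equation (7) gives
$$0\le\phi-\psi_0'=e^{-s}\chi_0\le\tfrac23\phi^{-1/2},\qquad -\frac d{ds}(\psi_0')^{3/2}=(1-\sigma)\Big(\frac{\psi_0'}\phi\Big)^{1/2}.$$
For $s\le0$ we have $\psi_0'\ge c$, so the first relation gives $\psi_0'/\phi\ge c$. The second then gives $(\psi_0')^{3/2}\ge c(1+|s|)$. Using both relations again, we obtain $\psi_0'/\phi=1+O(1/|s|)$, and then
$$\phi^{3/2}=|s|+O(\ln|s|),\qquad P_0=\frac{1-\sigma}{3\phi^{3/2}}=\frac1{3|s|}+O\Big(\frac{\ln|s|}{s^2}\Big)\qquad(s\to-\infty).$$

By (22), $r_z\le C/(1+|s|)$ for $s\le0$, and
$$I(z)=r_z(0)-\int_{-\infty}^0r_z^2+\int_{-\infty}^0P_z .$$
The first two terms converge as $z\downarrow0$. For the third, define $s_z$ by $\psi_0(s_z)=z$, so that $s_z\sim\ln z$. Since $\psi_z\ge z$,
$$\int_{-\infty}^{s_z}P_z\le CP_0(s_z)\to0 .$$
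By (21),
$$0\le\int_{s_z}^0(P_0-P_z)\le\frac32\int_{s_z}^0\frac{zP_0}{\psi_0}\le C\int_{s_z}^0\frac{e^{-(s-s_z)/2}}{1+|s|}\,ds\to0 .$$
Hence $I(z)=\frac13\ln|\ln z|+\text{const}+o(1)$.

**Case $a<3/2$.** Put $\nu=2a/3\in(0,1)$ and $A^{3/2}=2/(3\nu(1-\nu))$. Fix $0<\varepsilon<\min(a,1-\nu)$.

The function $AH^\nu$ solves (6) with $z=0$ and with $w$ replaced by the larger weight $H^{a-2}$. Lemma 5 gives $\psi_0\le AH^\nu$. Since $H^{a-2}-w\le H^{a-2+\varepsilon}$, subtracting the two integral equations yields
$$0\le AH^\nu-\psi_0\le C\int_0^\infty\min(H,\xi)\,\xi^{\nu-2+\varepsilon}\,d\xi\le CH^{\nu+\varepsilon}.$$
Let $s_z=\nu^{-1}\ln z$. Using also (21), $\psi_z\ge z$ and $P_z\le C$, we obtain for all $s$
$$\big|P_z-\tfrac12\nu(1-\nu)\big|\le C\big(e^{\varepsilon s}+e^{-\nu(s-s_z)}\big),\qquad P_z\le Ce^{\varepsilon(s-s_z)} .$$
Let $\gamma>0$ solve $\gamma+\gamma^2=\frac12\nu(1-\nu)$. By (22) and (23),
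$$|r_z-\gamma|\le C\big(e^{\varepsilon s}+e^{-\nu(s-s_z)}\big),\qquad r_z\le Ce^{\varepsilon(s-s_z)}.\tag{25}$$

The rescaled profile $\Psi_z(s)=z^{-1}\psi_z(s_z+s)$ solves (6) with boundary value $1$ and weight $H^{a-2}/(1+z^{3/2}H^a)$. This weight increases as $z\downarrow0$, so $\Psi_z$ increases by Lemma 5. It is bounded by $1+AH^\nu$. Hence
$$P_z(s_z+s)=\frac{H^a}{3(1+z^{3/2}H^a)\,\Psi_z(s)^{3/2}}$$
converges pointwise and boundedly. By (23), so does $r_z(s_z+\cdot)$. Now write
$$I(z)-\gamma|s_z|=\int_{-\infty}^{s_z}r_z+\int_{s_z}^{s_z/2}(r_z-\gamma)+\int_{s_z/2}^0(r_z-\gamma).$$
By (25), the first two integrands are bounded by $Ce^{-c|s-s_z|}$ and the third by $Ce^{-c|s|}$. After translating the first two by $s_z$, all three integrals converge by dominated convergence. Therefore $I(z)=\frac\gamma\nu|\ln z|+\text{const}+o(1)$.

**Conclusion.** By (24), in the three cases $\partial_z\Lambda$ is asymptotic to a positive multiple of $1$, $|\ln z|^{-1/3}$ and $z^{\gamma/\nu}$ respectively. Integrate from $z=0$, and use $z=k^2$ and $B=e^\Lambda$. In the last case the exponent of $k$ is
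$$2+\frac{2\gamma}\nu=2+\frac{\sqrt{1+2\nu(1-\nu)}-1}{\nu}=p.\qquad∎$$
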